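# Discrete uniformization converges on arbitrary triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the discrete uniformization of a closed Riemannian surface converges to its classical uniformization for every sequence of geodesic triangulations whose mesh $\delta$ tends to zero. The error is $O(\delta^\beta)$ for every $\beta<1$, in every genus. No condition on angles, degrees or edge ratios is needed, nor the Delaunay condition. This follows from a quantitative comparison of discrete and classical conformality for polyhedral surfaces of bounded total curvature. The proof starts from Nie's realization of Euclidean, hyperbolic and spherical polyhedral metrics on a single Epstein–Penner convex hull.

## 1. Introduction

Gu, Luo, Sun and Wu [GLSW, §1.1] called for a quantitative estimate of the difference between discrete and classical conformality. The known convergence theorems require well-shaped triangles.

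* Gu–Luo–Wu [GLW] treat discs and tori with uniformly acute triangulations.
* The best results for closed surfaces are due to Wu–Zhu [WZ] in genus at least 1 and Luo–Wu–Zhu [LWZ] in genus 0. They assume that all angles are at least $\epsilon$ and that the two angles facing each edge sum to at most $\pi-\epsilon$. The conformal factors then converge with error $C(\epsilon)\delta$, and no edge is flipped.
* Bücking [B] and Luo–Sun–Wu [LSW] treat planar lattices. Lin–Liu [LL] recently proved convergence with flips, without a rate, for equilateral approximations of Jordan domains.

Regularity assumptions have been removed for circle packings [HS] and for the linear Dirichlet problem [GJN]. We remove them for discrete uniformization of closed surfaces.

### Definitions

Let $S$ be a closed oriented surface of genus $\gamma$, and let $V\subset S$ be finite and nonempty with $\chi(S\setminus V)<0$. A *$\kappa$-polyhedral metric* has constant curvature $\kappa\in\{0,\pm1\}$ and cone points in $V$. For $\kappa=1$ we require a triangulation by convex triangles. For $\kappa=0$ we speak of a *PL metric*. The curvature $K_v$ is $2\pi$ minus the cone angle.

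A polyhedral metric $d$ determines a cusped hyperbolic metric $\mathfrak h(d)$ on $S\setminus V$. Its Penner $\lambda$-lengths on a Delaunay triangulation are $\ell$, $2\sinh(\ell/2)$ or $2\sin(\ell/2)$, for $\kappa=0,-1,1$ respectively. Two metrics are *discretely conformal* if they have the same $\mathfrak h$. For fixed $\kappa$ this is vertex scaling with Delaunay flips.

A *uniformized metric* is a smooth hyperbolic metric, a flat metric of area 1, or a round metric. In genus 0 we fix three vertices, and a round metric means the pullback by an orientation-preserving map $z:S\to\hat{\mathbb C}$ sending them to $0,1,\infty$. We compare uniformized metrics by the pseudometric
$$
\mathcal D(\sigma,\sigma')=\begin{cases}\max_{v\in V}\operatorname{dist}_{\mathbb S^2}(z(v),z'(v)),&\gamma=0,\\[2pt] d_{\rm Teich}(\sigma,\sigma')+\max_{v,w\in V}|\sigma(v,w)-\sigma'(v,w)|,&\gamma\ge1.\end{cases}
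$$
Here $\sigma(v,w)$ denotes distance, and $d_{\rm Teich}$ is the Teichmüller distance of the closed surface.

The *classical uniformization* $\sigma(d)$ is the uniformized metric conformal to $d$. For $\gamma\ge1$, the *discrete uniformization* $\hat\sigma(d)$ is the unique uniformized metric discretely conformal to $d$ [GLSW, GGLSW]. For $\gamma=0$, Rivin [R] showed that $\mathfrak h(d)$ is the boundary of a unique ideal convex polyhedron, possibly degenerate, which depends continuously on $\mathfrak h(d)$. The normalized positions of its vertices define $\hat\sigma(d)$.

### Results

**Theorem A.** *Let $g$ be a smooth metric on $S$ and let $0<\beta<1$. In genus 0, fix the three normalizing points. There are $C,\delta_0>0$ with the following property. Take any geodesic triangulation whose triangles have diameter at most $\delta\le\delta_0$. Replace its triangles by Euclidean ones with the same side lengths, obtaining $d$. Then*
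$$\mathcal D(\hat\sigma(d),\sigma(g))\le C\delta^\beta .$$
*The same holds with hyperbolic or spherical triangles.*

For polyhedral surfaces in general, fix $r\in(0,1]$, $\Lambda\ge1$ and $\eta\in(0,\pi]$. Let $\sigma$ be a uniformized metric of injectivity radius at least $r$. Call $K:V\to\mathbb R$ *tame* for $\sigma$ if
$$\sum_V|K_v|\le\Lambda,\qquad \sum_{A}K_v^+\le2\pi-\eta\quad\text{for all }A\subset V\text{ with }\operatorname{diam}_\sigma A\le r .$$
Call it *$\vartheta$-diffuse* if, in addition, $\sum_A|K_v|\le\vartheta$ for all such $A$.

**Theorem B.** *There are $C,\beta,\delta_0>0$, depending only on $\gamma,r,\Lambda,\eta$, with the following property. Let $d$ be a PL metric whose curvature is tame for $\sigma(d)$. If $V$ is $\delta$-dense for $\sigma(d)$ and $\delta\le\delta_0$, then*
$$\mathcal D(\hat\sigma(d),\sigma(d))\le C\delta^\beta .$$
*Any prescribed $\beta<1$ is allowed if the curvature is $\vartheta$-diffuse, where $\vartheta>0$ depends only on $\beta$. The constants $C,\delta_0$ then also depend on $\beta$.*

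In particular, discrete uniformization converges under arbitrary subdivisions, with mesh tending to zero, of any fixed closed oriented PL surface. Both theorems follow from the next one, in which $R(d)=\max_{x\in S} d(x,V)$.

**Theorem C.** *Let $d_0,d_1$ be discretely conformal PL metrics whose curvatures are both tame for $\sigma(d_0)$. If $V$ is $\delta$-dense for $\sigma(d_0)$ and $\delta\le\delta_0$, then*
$$\mathcal D(\sigma(d_0),\sigma(d_1))+\frac{R(d_1)}{\sqrt{\operatorname{Area}(d_1)}}\le C\delta^\beta .$$
*The constants are as in Theorem B. Any $\beta<1$ is allowed if both curvatures are $\vartheta(\beta)$-diffuse.*

We estimate metrics and vertex positions, and make no claim about individual conformal factors. The theorem of [LL], where the total curvature can be unbounded, is not a special case.

Some curvature hypothesis is necessary. Glue the legs of an isosceles trapezoid with bases $1,4$ and long legs $n$, and double the resulting annulus to get a torus. Vertex scaling turns the trapezoid into a $2\times n$ rectangle, of modulus $n/2$. Comparison with an annular sector bounds its classical modulus by $(\frac{\log4}{3}+o(1))n<n/2$. The $j\times j$ covers of this torus keep the same Teichmüller discrepancy while their vertices become dense.

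**Method.** Nie [N] observed that one convex hull of light-cone points carries polyhedral metrics of all three curvatures. This reduces every genus to the Euclidean Theorem C. We prove that theorem by moving the vertices of the hull along light rays. Nesting of hulls controls the circumradii through any number of flips. We then write the variation of the classical conformal structure as an integral over empty discs, and bound it without reference to the shapes of the triangles.

## 2. The light-cone hull

On $\mathbb R^{2,1}$ write $x\cdot x=x_1^2+x_2^2-x_3^2$. The Minkowski, de Sitter and anti-de Sitter metrics are
$$g_\kappa=\frac{dx\cdot dx}{1+\kappa\,x\cdot x}-\frac{\kappa\,(x\cdot dx)^2}{(1+\kappa\,x\cdot x)^2},\qquad \kappa=0,1,-1 .\tag{1}$$
A decoration of $\mathfrak h$ gives an invariant set $\mathcal C$ of points on the future light cone. Let $\Sigma$ be the spacelike boundary of its convex hull [EP]. We use two known results.

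**(F1)** [N, main theorem and §3]. Restricting $g_\kappa$ to $\Sigma$ gives a bijection from decorated surfaces to $\kappa$-polyhedral metrics $d$, and $\mathfrak h(d)=\mathfrak h$. For $\kappa=1$ one requires $\Sigma\subset\{x\cdot x>-1\}$. The faces of $\Sigma$ are the Delaunay cells. Each face can be moved into a disc $\{x_3=\rho,\ x_1^2+x_2^2\le\rho^2\}$. This is its circumdisc in all three metrics, with radius $\rho$, $\arcsin\rho$ or $\operatorname{arsinh}\rho$. If $d$ is the round sphere with marked points, then $\mathfrak h$ is the boundary of the ideal polyhedron they span.

Thus each $\kappa$-polyhedral metric has a discretely conformal PL *twin*, carried by the same hull.

For a PL metric, let $\Gamma$ be the Voronoi graph and $W_a$ the Voronoi cell of $a\in V$. A Delaunay edge $e$ has length $\ell_e$, and its dual edge $e^*\subset\Gamma$ has length $\ell_e^*$. The area of $W_a$ is $|W_a|=\frac14\sum_{e\ni a}\ell_e\ell_e^*$, with loops counted twice. Let $\rho_a$ be the largest circumradius of a cell at $a$, so that $R=\max_a\rho_a$.

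Multiplying the points of $\mathcal C$ over each $a$ by $e^{u_a}$ parametrizes the discrete conformal class by $u\in\mathbb R^V$.

**(F2)** [GLSW, Theorem 1.2 and §§4–5]. The PL metric depends $C^1$ on $u$. In the direction $\dot u=f$, the edges $e=ab$ of any Delaunay triangulation and the curvatures vary by
$$\dot\ell_e=\tfrac12(f_a+f_b)\ell_e,\qquad \dot K_a=\sum_{e=ab}\frac{\ell_e^*}{\ell_e}(f_a-f_b).\tag{2}$$
The curvature map is a $C^1$ diffeomorphism from $\mathbb R^V/\mathbb R$ onto $\{K:\ K_v<2\pi,\ \sum K_v=2\pi\chi(S)\}$.

The derivative of the area is $\sum_e\ell_e^*\dot\ell_e=2\sum_af_a|W_a|$.

**Lemma 1.** *Let $d^\kappa$, $\kappa=\pm1$, have twin $d^0$, and put $R=R(d^0)$.*

1. *$K^0_v=K^\kappa_v+\kappa\operatorname{Area}(W_v^\kappa)$, where $W^\kappa_v$ is the Voronoi cell for $d^\kappa$.*
2. *If $R\le\frac12$, the two metrics are $(1+CR^2)$-bi-Lipschitz.*
3. *For every $R$, $\operatorname{Area}(d^0)\le(1+R^2)\operatorname{Area}(d^{-1})$.*

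*Proof.* Cut $W_v^\kappa$ into the triangles spanned by $v$ and the dual edges. Their angles at the circumcentres are halves of central angles of Delaunay cells. By rotational symmetry, central angles are the same for all $g_\kappa$. So by Gauss–Bonnet the angle at $v$ exceeds its Euclidean value by $\kappa$ times the area of the triangle. This proves the first claim.

On a horizontal face, $-R^2\le x\cdot x\le0$ and $|x\cdot dx|\le R|dx|$. Hence (1) gives $g_\kappa=(1+O(R^2))g_0$ for $R\le\frac12$, and $g_{-1}\ge g_0/(1+R^2)$ for every $R$. ∎

**Lemma 2.** $R(u+w)\le\max_ae^{w_a}\rho_a(u)$.

*Proof.* For $n$ on the hyperboloid $\mathbb H^2$, put $H_u(n)=\min_{x\in\mathcal C(u)}(-n\cdot x)$. A face with unit normal $n$ has circumradius $H_u(n)$.

Let $x$ lie over $a$. The region where $x$ attains the minimum is its dual cell: the geodesic cone from the ideal point $[x]$ over the broken geodesic through the normals of the faces at $x$. The function $-n\cdot x$ is convex and decreases towards $[x]$. It is therefore at most $\rho_a(u)$ on this cell, and so $H_{u+w}\le e^{w_a}\rho_a(u)$ there. These cells cover $\mathbb H^2$. ∎

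Each $c\in\Gamma$ is the centre of an open Euclidean disc $D_c$ of radius $R_c=d(c,V)\le R$, isometrically immersed in $S\setminus V$. The points of $\partial D_c$ lying over $V$ are its *sites*. If $c$ is interior to $e^*$, there are exactly two sites, the ends of $e$, and we write $\ell(c)=\ell_e$. Integrals over $\Gamma$ are taken with respect to arclength.

## 3. Tame metrics

In §§3–5, $d=e^{2\psi}\sigma$ is a PL metric of area 1 whose curvature is tame for $\sigma=\sigma(d)$. Constants depend only on $\gamma,r,\Lambda,\eta$ and the chosen exponents. Lengths, areas and balls $B(x,s)$ refer to $d$.

A *small ball* is an open $\sigma$-ball of radius $r/2$. Let $M^\pm$ bound $\sum K_v^\pm$ on small balls. In general we take $M^+=2\pi-\eta$ and $M^-=\Lambda$. In the diffuse case we take $M^\pm=\vartheta\le\pi$ and $\eta=\pi$.

**Lemma 3.** *There is $\epsilon_0>0$ such that:*

(a) *$d(x,y)\le C\sigma(x,y)^{1-M^+/2\pi}$, and $\int e^{-2\lambda\psi}dA_\sigma\le C$ for each fixed $0<\lambda<2\pi/M^-$.*

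(b) *Every set of $d$-diameter at most $\epsilon_0$ lies in a small ball.*

(c) *$|B(x,s)|\le Cs^2$.*

(d) *Let $\Omega$ be a union of Voronoi cells with $|\Omega|\le\frac12$ and perimeter $P$. Then $|\Omega|\le CP^2$. If $\Omega$ lies in a small ball, then $2\eta|\Omega|\le P^2$. If $P\le\epsilon_0$, each component of the interior of $\Omega$ has closure in a small ball.*

(e) *If $2R\le\epsilon_0$, each immersion $D_c\to S$ is at most $N$-to-one, where $N=2\pi/\eta$.*

*Proof.* (a) We have $\psi=\bar\psi+\sum K_vG(\cdot,v)$, where $\bar\psi$ is a constant and $G$ is the mean-zero Green function. By compactness of the thick part of moduli space, $G(x,y)=-\frac1{2\pi}\log\sigma(x,y)+O(1)$. So on the concentric half of a small ball $B$,
$$C^{-1}\prod_{v\in B}\sigma(x,v)^{K_v^-/2\pi}\le e^{\psi(x)-\bar\psi}\le C\prod_{v\in B}\sigma(x,v)^{-K_v^+/2\pi}.$$
By Hölder's inequality, the integral of a product $\prod\sigma(\cdot,v)^{-a_v}$ with $a_v\ge0$ is at most the largest integral of a single $\sigma(\cdot,v)^{-\sum a_w}$. Hence $\int e^{2(\psi-\bar\psi)}dA_\sigma\le C$. Jensen's inequality bounds this integral below, so $|\bar\psi|\le C$. The same use of Hölder's inequality, on $\sigma$-geodesics and on balls, now gives (a).

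(b) A curve from $x$ that reaches $\sigma$-distance $r/4$ has length at least
$$C^{-1}\int_0^{r/4}\prod_{v\in B}|s-\sigma(x,v)|^{K_v^-/2\pi}ds .$$
This is bounded below by Jensen's inequality. We also arrange that $\epsilon_0^2<\eta$.

(c) A shortest path from $x$ is straight after its last passage through $x$ or a negatively curved vertex $v$. It leaves such a $v$ within a fixed set of directions of measure $|K_v|$. So the ball is covered by sectors of radius $s$ and total angle at most $2\pi+\Lambda$.

(d) Split $\partial\Omega$ into edge-disjoint simple cycles. If $P\le\epsilon_0$, each bounds a disc $E_j$ in a small ball. The Alexandrov–Huber inequality [H] states that
$$\operatorname{length}(\partial E_j)^2\ge2\Big(2\pi-\sum_{E_j}K_v^+\Big)|E_j| .$$
Thus $\sum|E_j|\le P^2/2\eta<\frac12$. Modulo 2, the function $1_\Omega-\sum1_{E_j}$ is almost everywhere constant. So $\Omega$ or its complement lies in $\bigcup E_j$, and the complement is too large. Each component of the interior of $\Omega$ misses the cycles, so it lies in one $E_j$. If $\Omega$ lies in a small ball, the same argument works inside that ball for any $P$. If $P>\epsilon_0$, the bound $|\Omega|\le CP^2$ is trivial.

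(e) Suppose two points of $D_c$ have the same image, and the differentials there differ by a rotation through $\alpha\in[-\pi,\pi]$. The segment joining them maps to a geodesic loop, avoiding $V$, in a small ball. The loop has one corner, where it turns by $|\alpha|$.

Fill in the complementary regions enclosed by the loop. Let $\theta_j$ be the angles of the outer sectors along the boundary of the filled set. Gauss–Bonnet for a thin neighbourhood gives $\sum(\theta_j-\pi)\ge\eta$. An outer angle can exceed $\pi$ only at the corner, only once, and by at most $|\alpha|$. Hence $|\alpha|\ge\eta$. The differentials at the preimages of a point are thus pairwise $\eta$-separated. ∎

Until the end of §5 we assume $2R\le\epsilon_0$.

## 4. The infinitesimal conformal factor

Let $\nu$ be the difference of two tame functions with the same sum, both $\vartheta$-diffuse in the diffuse case. Let $f$ satisfy
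$$\sum_{e=ab}\frac{\ell_e^*}{\ell_e}(f_a-f_b)=\nu_a,\qquad\sum_af_a|W_a|=0 .\tag{3}$$
On the edge dual to $ab$ put $\Delta=|f_a-f_b|$. Let $\Omega_k=\bigcup_{f_a>k}W_a$. Summing (3) over $\{f>k\}$ gives the flux bound
$$\int_{\partial\Omega_k}\frac\Delta\ell\le\Lambda .\tag{4}$$

**Lemma 4.** (a) *For $1\le s<2$, $\int_\Gamma(\Delta/\ell)^s\,\ell\le C$.*

(b) *If $\rho_a=R$, then $f_a\le C+b\log(1/R)$ for a constant $b$. In the diffuse case one can take $b=8\vartheta$.*

*Proof.* We use Stampacchia's level-set method. Let $P(j)$ be the perimeter of $\Omega_j$, and let $F$ bound the fluxes in (4). Let $\theta(c)\le\Delta(c)$ be the measure of $\{j\in[k,k+h]:c\in\partial\Omega_j\}$. Then
$$\int_k^{k+h}P=\int_\Gamma\theta\le\Big(\int_\Gamma\frac{\theta\Delta}\ell\Big)^{1/2}\Big(\int_{\theta>0}\ell\Big)^{1/2}\le\big(4Fh|\Omega_k|\big)^{1/2}.\tag{5}$$
Suppose $P(j)^2\ge I|\Omega_j|$ for $j\ge k_0$. Taking $h=12F/I$ gives $|\Omega_{k+h}|\le|\Omega_k|/3$, so
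$$|\Omega_k|\le3e^{-I(k-k_0)/12F}\qquad(k\ge k_0).\tag{6}$$
By Lemma 3(d), this applies to $f$ and to $-f$, starting at a median for the weights $|W_a|$. Since $f$ has mean zero, the median is bounded. Hence the cells with $|f|>k$ have total area at most $Ce^{-k/C}$.

(a) Write $\Delta=\sum_{k\in\mathbb Z}\theta_k$, where $\theta_k$ is the function $\theta$ for $[k,k+1]$. Then $\int(\theta_k/\ell)^2\ell\le\Lambda$ and $\int_{\theta_k>0}\ell\le Ce^{-|k|/C}$. Apply Hölder's inequality to each term and sum the $L^s$ norms.

(b) We first claim that a union of cells $\Omega\supset W_a$ with $|\Omega|\le\frac12$ has perimeter $P\ge R/C$. There is a disc $D_c$ of radius $R$ with a radius lying in $W_a$. Each concentric circle in $D_c$ either maps into $\Omega$ or meets $\partial\Omega$. By Lemma 3(d),(e),
$$R\le(N|\Omega|/\pi)^{1/2}+NP\le CP .$$
For $k_0\le k<f_a$, (5) with $h=f_a-k$ now gives $f_a-k\le C|\Omega_k|/R^2$. Choosing $k=k_0+(24F/I)\log(1/R)$ and using (6) proves (b) with $b=24F/I$.

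In the diffuse case, (5) and (6) provide $k_0\le C$ with $P(k_0)\le\epsilon_0$ and $|\Omega_{k_0}|\le\frac12$. For $k\ge k_0$, replace $\Omega_k$ by the closure of the component of its interior containing $a$, or by the empty set if $k\ge f_a$. These sets are nested and lie in a small ball. The argument above applies to them with $F=2\vartheta$ and $I=2\pi$. ∎

## 5. The variation of the conformal structure

Vary the edge lengths by (2), and deform each Delaunay triangle affinely. Let $\mu$ be the resulting infinitesimal Beltrami differential. Let $\mathcal Q$ be the space of integrable holomorphic quadratic differentials on $S\setminus V$.

**Proposition 5.** *There is a function $m\ge0$ on $S$ such that $|\int\mu q|\le\int m|q|$ for all $q\in\mathcal Q$, and*
$$\|m\|_{L^p(d)}\le CR^{s/p}\qquad(1\le s<2\le p<\infty).$$

### 5.1. A formula over empty discs

Let $c$ be interior to a Voronoi edge, with sites $a,b$. In a flat coordinate on $D_c$, write $q=Q''(z)\,dz^2$ and put
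$$E_c(a,b)=Q(b)-Q(a)-(b-a)Q'(c).$$
This does not depend on the choice of $Q$ or of the coordinate.

**Lemma 6.** *The function $Q$ extends continuously to $\overline{D_c}$, and*
$$|E_c(a,b)|\le3\int_{D_c}\frac{\ell\,|q(\xi)|}{\max(|\xi-a|,|\xi-b|)}\,dA(\xi),\tag{7}$$
$$\int_S\mu q=\frac12\int_\Gamma\frac{f_b-f_a}{\ell}\,E_c(a,b).\tag{8}$$

*Proof.* Scale $D_c$ to the unit disc. Integrable holomorphic functions satisfy the weighted Bergman formula
$$q(z)=\frac3\pi\int\frac{(1-|\xi|^2)^2}{(1-z\bar\xi)^{4}}\,q(\xi)\,dA .$$
Integrating twice, with $Q(0)=Q'(0)=0$, gives
$$Q(z)=\frac1{2\pi}\int(1-|\xi|^2)^2\,(y_z^2+2zy_z)\,q(\xi)\,dA,\qquad y_z=\frac z{1-z\bar\xi}.$$
The kernel is bounded, so $Q$ is continuous on the closed disc.

By symmetry suppose $w'=|\xi-a|\le w=|\xi-b|$. Then
$$|y_a|=\frac1{w'},\quad|y_b|=\frac1w,\quad|y_a-y_b|=\frac\ell{ww'},\quad1-|\xi|^2\le\min(1,2w').$$
So the values of $(1-|\xi|^2)^2(y_z^2+2zy_z)$ at $a$ and $b$ differ by at most $14\ell/w$. This proves (7).

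Now let $T$ be a Delaunay triangle with circumcentre $c$. Let $X$ be the affine vector field with $X(a)=f_a(a-c)$ at each vertex. It is the tangential part of the motion along the light rays, and it realizes (2). So $\mu=X_{\bar z}$ on $T$.

For a positively oriented side $ab$, let $o$ be its midpoint and $n=i(b-a)/\ell$ its inward normal, and write $c=o+hn$. Then
$$\frac{X(b)-X(a)}{b-a}=\frac{f_a+f_b}2-i\,\frac h\ell\,(f_b-f_a).$$
Stokes' theorem and integration by parts give
$$\int_T\mu q=\frac1{2i}\oint XQ''dz=\frac i2\sum_{ab}\frac{X(b)-X(a)}{b-a}\,\big(Q(b)-Q(a)\big).$$
To justify this at the vertices, shrink $T$ slightly and use the continuity of $Q$.

We also have $\int_0^h(b-a)Q'(o+tn)\,dt=-i\ell\,(Q(c)-Q(o))$. Summation by parts around $T$ therefore yields
$$\int_T\mu q=\frac12\sum_{ab}\frac{f_b-f_a}\ell\int_0^hE_{o+tn}(a,b)\,dt+\frac i2\sum_{ab}(f_b-f_a)\Big(Q(o)-\frac{Q(a)+Q(b)}2\Big).$$
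Here $E_{o+tn}$ is given by the same formula as $E_c$.

Sum over all $T$. Each term of the last sum is independent of the choice of $Q$ and changes sign with the orientation of $ab$, so these terms cancel. The two signed integrals belonging to an edge $e$ combine into the integral over $e^*$. This proves (8). ∎

For $L\in2^{\mathbb Z}$ with $L\le8R$, and $y\in S$, define
$$\Gamma_L(y)=\{c:\ \ell(c)\le L\le8R_c,\ \text{some site of $c$ is within distance $L$ of }y\},$$
$$m_L(y)=\frac1L\int_{\Gamma_L(y)}\Delta .$$
Split the integral in (7) according to the dyadic $L$ with $2w\le L<4w$, where $w=\max(|\xi-a|,|\xi-b|)$. Then (8) and Lemma 3(e) give
$$\Big|\int\mu q\Big|\le\int m|q|,\qquad m=C\sum_{L\le8R}m_L.\tag{9}$$

### 5.2. A bound at each scale

**Lemma 7.** $m_L\le C\log(16R/L)$.

*Proof.* **Step 1: a planar forest.** Fix $x\in S\setminus V$ and identify $T_xS$ with $\mathbb C$. For each $c\in\Gamma$ and each $\xi\in D_c$ over $x$, place $D_c$ in $\mathbb C$ so that $\xi=0$ and the immersion is $\exp_x$. The placed centre determines the pair $(c,\xi)$.

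The placed centres form a graph $\Gamma_x$ with finitely many edges. It projects at most $N$-to-one to $\Gamma$. The *depth* $\tau(c)=R_c-|c|$ is positive on $\Gamma_x$, and paths in $\Gamma$ lift until $\tau$ reaches $0$.

Let $Z$ be the finite set of placed sites. No placed disc contains a point of $Z$. So $\Gamma_x$ lies in the planar Voronoi graph of $Z$. It also lies in the convex set $\{c:|c|<|c-z|\text{ for all }z\in Z\}$, which misses $Z$. Every cycle in a planar Voronoi graph encloses a site, so $\Gamma_x$ is a forest. (It is the conflict region used in incremental Delaunay algorithms.)

Let $U_\lambda\subset\Gamma_x$ be the union of the edges whose two sites have modulus at most $\lambda$. We claim that
$$\int_{U_\lambda\cap\{|c|<Y\}}\ell\le2\pi\lambda Y .\tag{10}$$
Indeed, the function $c\mapsto\max\{\langle c,z\rangle-|z|^2/2:z\in Z,\ |z|\le\lambda\}$ is convex and $\lambda$-Lipschitz. Its Laplacian is a positive measure, equal to $\ell$ times arclength on $U_\lambda$. The divergence theorem gives (10).

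**Step 2: a Caccioppoli inequality.** Let $\gamma_k\subset\Gamma_x$ be the lift of $\partial\Omega_k$. Let $U$ be a union of arcs in $\Gamma_x$, and let $\varphi\ge0$ be Lipschitz. Assume:

$(*)$ For almost every $k$, each point of $U\cap\gamma_k$ interior to an edge starts a simple path in $U\cap\gamma_k$ along which $\varphi$ tends to $0$.

Then $\varphi^2\le\int_{U\cap\gamma_k}2\varphi|\varphi'|$ almost everywhere on $U\cap\gamma_k$. A point $c$ lies on $\gamma_k$ for a set of levels of measure $\Delta(c)$. Using (4), we get
$$\int_U\varphi^2\frac{\Delta^2}\ell=\int dk\int_{U\cap\gamma_k}\varphi^2\frac\Delta\ell\le2N\Lambda\int_U\varphi|\varphi'|\Delta .$$
Two applications of Cauchy–Schwarz give
$$\int_U\varphi\Delta\le2N\Lambda\,\sup_U|\varphi'|\int_{U\cap\{\varphi>0\}}\ell .\tag{11}$$

**Step 3: small discs.** Put $\lambda=2L$. Take $U=\Gamma_x$ and $\varphi=(\tau/\lambda)\,\zeta(R_c/\lambda)$, where $\zeta$ is a fixed cutoff equal to 1 on $[0,4]$ and to 0 beyond 8.

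The graph $\gamma_k$ has even degree at every vertex and contains no cycle. A path in it can therefore be continued until $\tau\to0$, so $(*)$ holds. We have $|\varphi'|\le C/\lambda$. Where $\varphi>0$, we have $|c|<8\lambda$ and the sites have modulus at most $16\lambda$. By (10) and (11), $\int_U\varphi\Delta\le C\lambda$.

**Step 4: large discs.** For dyadic $Y$ with $4\lambda\le Y\le R$, take
$$U=U_\lambda\cap\{R_c\ge Y/2\},\qquad\varphi=(\tau/\lambda)\,\zeta_1(R_c/Y),$$
where $\zeta_1$ equals 1 on $[1,2]$ and vanishes outside $(\frac12,4)$. For a site $a$ we have $\tau=|c-a|-|c|$. So on $U$ we have $\tau\le\lambda$ and $|\tau'|\le2\lambda/R_c$, whence $|\varphi'|\le C/Y$.

To check $(*)$, start on an edge of $U\cap\gamma_k$ with sites $a,b$, and move towards the midpoint of the chord $ab$. Since $R_c\ge2\lambda\ge\ell$, the radius strictly decreases. Stop when $\tau$ reaches $0$ or $R_c$ reaches $Y/2$.

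Suppose a Voronoi vertex comes first. The new sites lie on the minor arc $ab$, because the discs grow only on that side of the chord. The part of the circle inside $\{|z|\le\lambda\}$ is an arc of diameter at most $2\lambda\le R_c$ containing $a$ and $b$. It therefore contains the minor arc. Thus all the sites $a=z_0,\dots,z_j=b$ have modulus at most $\lambda$.

Some consecutive pair $z_i,z_{i+1}$ has $f$-values on opposite sides of $k$. Its dual edge lies in $U_\lambda\cap\gamma_k$ and leaves the vertex towards the chord $z_iz_{i+1}$. So the path continues with $R_c$ decreasing. It terminates because the graph is finite. This proves $(*)$.

By (10) and (11), $\int_U\varphi\Delta\le C\lambda$ again. Summing over $Y$ and adding Step 3, we obtain
$$J(x):=\int_{U_\lambda}\frac\tau\lambda\,\Delta\le CL\log(16R/L).$$

**Step 5: averaging over $x$.** Let $c\in\Gamma_L(y)$, with site $a$ within distance $L$ of $y$. The disc $D_c$ contains the disc of radius $L/8$ tangent to it at $a$. Consider the concentric disc of radius $L/16$. Each of its points has depth at least $L/16$, is within $2L$ of both sites, and maps into $B(y,2L)$. By Fubini's theorem and Lemma 3(c),
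$$L^3m_L(y)\le C\int_{B(y,2L)}J\,dA\le CL^3\log(16R/L).\qquad∎$$

*Proof of Proposition 5.* Every edge meeting $\Gamma_L(y)$ borders a Voronoi cell within distance $9R$ of $y$ throughout. So $\int_{\Gamma_L(y)}\ell\le CR^2$, and Hölder's inequality gives
$$m_L(y)^s\le CL^{-s}R^{2s-2}\int_{\Gamma_L(y)}(\Delta/\ell)^s\ell .$$
A given $c$ lies in $\Gamma_L(y)$ only for $y$ in a set of area at most $CL^2$. By Lemma 4(a), $\int m_L^s\,dA\le CR^s(L/R)^{2-s}$. Lemma 7 then gives
$$\|m_L\|_{L^p(d)}\le CR^{s/p}(L/R)^{(2-s)/p}\log(16R/L).$$
Sum over dyadic $L\le8R$ and use (9). ∎

## 6. Proof of Theorem C

**Lemma 8.** *Let $\sigma$ have injectivity radius at least $r$. Let $\sigma_\varepsilon$ uniformize the conformal structure with Beltrami coefficient $\varepsilon\mu+o(\varepsilon)$ in $L^\infty$. Suppose $|\int\mu q|\le\int m|q|$ for all $q\in\mathcal Q$. Then for $p'>2$,*
$$\mathcal D(\sigma,\sigma_\varepsilon)\le C|\varepsilon|\,\|m\|_{L^{p'}(\sigma)}+o(\varepsilon).$$

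*Proof.* The Teichmüller speed is the supremum of $|\int\mu q|$ over holomorphic $q$ on $S$ with $\int|q|=1$. Such $q$ are uniformly bounded, which handles that term.

By Ahlfors–Bers [AB], the quasiconformal solution fixing $0,1,\infty$ moves a point $z$ with velocity
$$\dot z=-\frac1\pi\int_{\mathbb C}\mu(\zeta)\,k(\zeta,z)\,dA,\qquad k(\zeta,z)=\frac{z(z-1)}{\zeta(\zeta-1)(\zeta-z)} .$$
We apply this on the universal cover $\tilde S\subset\hat{\mathbb C}$, with $z$ a lift of a vertex.

* For $\gamma=0$, use the given normalization. By the symmetry $\zeta\mapsto1/\zeta$ we may assume $|z|\le1$.
* For $\gamma=1$, lift a chosen vertex to $0$, and use a lattice $\mathbb Z+\omega\mathbb Z$ with $\omega$ in a compact part of the upper half-plane.
* For $\gamma\ge2$, use the upper half-plane, lift a chosen vertex to $i$, and extend $\mu$ by reflection. The lower half-plane contributes the conjugate of the integral over $\tilde S$ with $z$ replaced by $\bar z$, which is estimated in the same way.

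In each case the Poincaré series of $k(\zeta,z)\,d\zeta^2$ lies in $\mathcal Q$. Hence $|\int_{\tilde S}\mu k|\le\int_{\tilde S}m|k|$.

For bounded $z$, the density of $|k|\,dA$ with respect to spherical area is uniformly bounded in $L^s$ for each $s<2$. The spherical area of $\tilde S$ pushes forward to at most $C\,dA_\sigma$. Indeed, it has bounded mass, the logarithm of its density is uniformly Lipschitz for the lifted metric, and the injectivity radius is at least $r$. So Hölder's inequality gives $|\dot z|\le C\|m\|_{L^{p'}(\sigma)}$.

This controls the positions when $\gamma=0$. When $\gamma\ge1$, it controls the chosen lift, the nearest lifts of all other vertices, and $\omega$ for the torus. It therefore controls all distances from the chosen vertex, which was arbitrary. ∎

A $K$-quasiconformal map changes the injectivity radius of the uniformized metric by a factor of at most $K$. For $\gamma\geq 2$ this is Wolpert's lemma. Taking $m=|\mu|$ and integrating along a ray of Beltrami coefficients, we get, for any finite set $V$ and $\varepsilon\le1$,
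$$\mathcal D(\sigma,\sigma')\le C\varepsilon\quad\text{if the identity }(S,\sigma)\to(S,\sigma')\text{ is }(1+\varepsilon)\text{-quasiconformal}.\tag{12}$$

*Proof of Theorem C.* Scale $d_0,d_1$ to area 1. By (F2) they are joined by a $C^1$ path $d_t$ of discretely conformal metrics of area 1 with curvature $K_t=(1-t)K_0+tK_1$. Its velocity $f=\dot u$ satisfies (3) with $\nu=K_1-K_0$. Write $\sigma_t=\sigma(d_t)$ and $R_t=R(d_t)$.

While $\mathcal D(\sigma_0,\sigma_t)\le r/4$, distances between vertices change by at most $r/2$. So $K_0$, $K_1$ and $K_t$ are tame for $\sigma_t$, with $r$ replaced by $r/C$, and they remain diffuse in the diffuse case. Take $\epsilon_0$ for these parameters. By Lemma 3(a),
$$R_0\le C\delta^{1-M^+/2\pi}.$$

Let $[0,t_*]\subset[0,1]$ be the maximal interval on which $\mathcal D(\sigma_0,\sigma_t)\le r/4$ and $2R_t\le\epsilon_0$. On it, Lemmas 2 and 4(b) bound the upper right Dini derivative:
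$$D^+\log R_t\le\max_{\rho_a=R_t}f_a\le C+b\log(1/R_t).$$
Gronwall's inequality gives
$$R_t\le C\delta^\alpha,\qquad\alpha=e^{-b}\,(1-M^+/2\pi).$$

Choose $s<2<p'<p$ with $\lambda:=p'/(p-p')<2\pi/M^-$. By Hölder's inequality, Lemma 3(a) and Proposition 5,
$$\|m\|_{L^{p'}(\sigma_t)}\le\|m\|_{L^p(d_t)}\Big(\int e^{-2\lambda\psi}dA_{\sigma_t}\Big)^{1/p'-1/p}\le CR_t^{s/p}.$$
Integrating Lemma 8 gives $\mathcal D(\sigma_0,\sigma_t)\le C\delta^{\alpha s/p}$ on $[0,t_*]$. For small $\delta$ both inequalities defining $t_*$ are strict, so $t_*=1$. This proves the theorem with $\beta=\alpha s/p$.

In the diffuse case, first choose $s,p',p$ close to 2, and then choose $\vartheta$ small. Since $b=8\vartheta$ and $M^\pm=\vartheta$, the exponent can be made as close to 1 as we wish. ∎

## 7. Proof of Theorem B

**Genus 1.** Apply Theorem C with $d_1=\hat\sigma(d)$, which has zero curvature.

**Genus at least 2.** Let $d_1$ be the twin of $\hat\sigma(d)$. By Lemma 1, its curvature at each vertex is minus the area of a hyperbolic Voronoi cell. So it is negative, with total absolute value $2\pi|\chi(S)|\le\Lambda$. It is therefore tame, however it is distributed.

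Put $R=R(d_1)$. Theorem C and the third part of Lemma 1 give $R^2\le C\delta^{2\beta}(1+R^2)$, so $R\le C\delta^\beta$. By Lemma 1 and (12), $\mathcal D(\sigma(d_1),\hat\sigma(d))\le CR^2$. Together with Theorem C, this proves the estimate.

**Genus 0.** Here the twin is positively curved, and we use a continuity argument to exclude concentration. We may assume $r\le\frac1{10}$.

Let $z(V)\subset\mathbb S^2$ be the classical positions. Let $d^*$ be the twin of the round sphere with these marked points, that is, the inscribed polyhedron. Its discrete uniformization has positions $z(V)$, and its curvatures are the spherical Voronoi areas. By Lemma 1, its conformal structure is $(1+C\delta^2)$-quasiconformal to that of $d$.

Up to scale, PL metrics are continuously parametrized by their marked conformal structures and their curvatures [T]. Join $d^*$ to $d$ by a path $d^{(t)}$ in two stages. First move the conformal structure along the Beltrami ray, and then interpolate the curvatures linearly. By (12), the classical positions stay within $C\delta^2$ of $z(V)$. So every $d^{(t)}$ satisfies the hypotheses with parameters $r/2,\Lambda,\eta,2\delta$.

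The function $E(t)=\mathcal D(\hat\sigma(d^{(t)}),\sigma(d^{(t)}))$ is continuous, and $E(0)\le C\delta^2$. Suppose $E(t)\le\frac1{10}$. Then the discrete positions are $\frac15$-dense. They therefore define a spherical polyhedral metric, whose twin $d_1$ is discretely conformal to $d^{(t)}$ by (F1).

A set of vertices of classical diameter at most $\frac1{20}$ has its new Voronoi cells inside a cap of radius $\frac12$. This cap has area less than $\pi$, so the curvature of $d_1$ is tame. Also $\operatorname{Area}(d_1)\le4\pi$. Theorem C, Lemma 1 and (12) now give $E(t)\le C\delta^\beta<\frac1{20}$. By continuity, this bound holds along the whole path, and in particular for $d$.

**The diffuse case.** For $\gamma=1$ it is immediate. For $\gamma\ne1$, the twin $d_1$ of $\hat\sigma(d)$ has $|K_v|$ equal to the $\hat\sigma$-area of the Voronoi cell of $v$. Decrease $r$ so that balls of radius $2r$ in $\mathbb H^2$ and $\mathbb S^2$ have area at most $\vartheta$. By the estimates just proved, for small $\delta$ the cells of a set of $\sigma(d)$-diameter at most $r$ lie in a $\hat\sigma$-ball of radius $2r$. So the curvature of $d_1$ is $\vartheta$-diffuse. A second application of Theorem C gives the prescribed exponent. ∎

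## 8. Proof of Theorem A

We need a comparison that is uniform over thin triangles.

**Lemma 9.** *For small $\delta$, a geodesic triangle $T$ of diameter at most $\delta$ in $(S,g)$ admits a $(1+C\delta^2)$-bi-Lipschitz map, isometric on each side, to the triangle of curvature $\kappa$ with the same side lengths. Corresponding angles differ by at most $C\operatorname{Area}(T)$.*

*Proof.* For the first claim it suffices to treat $\kappa=0$, since the result then applies to the model spaces too. Take polar coordinates at a vertex, and parametrize the opposite side by arclength as $(\rho(s),\theta(s))$. Put $H=\rho^2/2$ and $j^2=2H-H'^2=\rho^2(1-\rho'^2)$, so that $0<j\le\rho$.

Hessian comparison gives $H''=1+O(j^2)$. Hence $(j^2)'=2H'(1-H'')=O(\delta j^2)$, and $j$ is constant up to a factor $1+O(\delta^2)$.

Denote the Euclidean quantities by bars. The function $H-\bar H$ vanishes at both ends and has second derivative $O(j^2)$. Therefore
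$$H-\bar H=O(\delta^2j^2),\qquad H'-\bar H'=O(\delta j^2).$$
It follows that $\bar\rho/\rho$ and $\bar j/j$ are $1+O(\delta^2)$. Since $\theta'=(1+O(\delta^2))\,j/\rho^2$, we also get
$$\bar\theta'/\theta'=1+O(\delta^2),\qquad\big(\log(\bar\rho/\rho)\big)'=O\Big(\frac{\delta j^2}{\rho^2}+\frac{\delta^2j^2}{\rho^3}\Big)=O(\delta^2\theta').$$
So $(t\rho(s),\theta(s))\mapsto(t\bar\rho(s),\bar\theta(s))$, for $0\le t\le1$, is the required map.

Choose $k\ge1$ bounding the absolute value of the Gauss curvature. By the comparison theorems, each angle of $T$ and of its model lies between the corresponding angles of the models of curvature $-k$ and $k$. The three gaps sum to $k$ times the sum of the areas of these two models. By the first claim, this is at most $C\operatorname{Area}(T)$. ∎

*Proof of Theorem A.* The maps of Lemma 9 glue to a $(1+C\delta^2)$-bi-Lipschitz map from $g$ to $d$. If $\kappa\ne0$, replace $d$ by its twin. This leaves $\hat\sigma(d)$ unchanged, and by Lemma 1 it preserves the bi-Lipschitz bound. By (12),
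$$\mathcal D(\sigma(d),\sigma(g))\le C\delta^2 .$$
Since (12) holds for any finite set, all distances for these two metrics differ by at most $C\delta^2$. So $V$ is $C\delta$-dense for $\sigma(d)$. The injectivity radius of $\sigma(d)$ is bounded below.

By Lemmas 9 and 1, for every $A\subset V$ the sum $\sum_A|K_v|$ is at most $C$ times the $g$-area of the $C\delta$-neighbourhood of $A$. Hence the total absolute curvature is bounded, and sets of $\sigma(d)$-diameter at most $r$ carry at most $C(r+\delta)^2$.

Choose $r$, and then $\delta_0$, so that this is at most $\vartheta(\beta)$. Theorem B gives $\mathcal D(\hat\sigma(d),\sigma(d))\le C\delta^\beta$, and the triangle inequality completes the proof. ∎
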